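\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Simplex faces of polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalai conjectured that every convex polytope of high dimension has a large face which is a simplex or a cube. We prove this for all polytopes whose number of vertices is subexponential in the dimension. More precisely, we show that the largest simplex face guaranteed in a $d$-polytope with at most $N\le 2^d$ vertices has dimension of order $d/\log(2N/d)$. The proof rests on a Helly-type statement: if any $k$ facets of a polytope have a common point, then the polytope has a $k$-dimensional simplex as a face.
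\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic way to study a convex polytope of high dimension is to ask which faces it cannot avoid. For a $d$-dimensional polytope $P$, denote by $f_i(P)$ the number of its $i$-dimensional faces, and set
\[ s(P)=\max\{\dim F\,|\;F\text{ is a face of }P\text{ and a simplex}\}. \]
Here $P$ counts as one of its own faces. The cube has $s(P)=1$, so large dimension alone does not force large simplex faces. The \textit{cube--simplex conjecture} of Kalai \cite{Kalai} predicts that cubes are the only obstruction: given $\ell$ and $k$, every polytope of sufficiently large dimension should have a face which is an $\ell$-simplex or a combinatorial $k$-cube.

Kalai proved the case $\ell=k=2$. Recently, De Loera, Fang, Guo, Lu and Zheng \cite{DL} proved the conjecture for simple polytopes. Their argument uses Nikulin's estimate for the average size of a face, and it depends on simplicity throughout.

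A closely related problem is to find out how large a polytope must be in order to avoid large simplices. For $s(P)=1$ it was solved by Blind and Blind \cite{BB}, who confirmed a conjecture of Kupitz by showing that
\begin{equation}\label{eq:BB}
f_i(P)\ge 2^{d-i}\binom di\quad\text{if $P$ has no triangular faces.}
\end{equation}
At the other end there is the classical bound $s(P)\ge 2d+1-f_0(P)$. It holds because a polytope other than a simplex has a facet missing at least two vertices, and it is empty as soon as $f_0(P)>2d$. We are not aware of a superlinear lower bound on $f_0(P)$ in the literature for general polytopes with a given value $s(P)\ge2$. The problem we address in this paper is the determination of the function
\[ \sigma(d,N)=\min\{s(P)\,|\;\dim P=d,\ f_0(P)\le N\} \]
in the whole range $d+1\le N\le 2^d$.

The paper is organized as follows. In \S\ref{sec:cones} we fix our notation and recall some facts about polyhedral cones. The main technical result is proved in \S\ref{sec:helly} (cf. Theorem \ref{thm:helly}): every polytope of positive dimension has a simplex face whose facets extend to facets of the polytope \textit{with no common point}. In particular, some $s(P)+1$ or fewer facets have empty intersection. In \S\ref{sec:numbers} we deduce from this (cf. Theorem \ref{thm:numbers}) that
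\[ f_i(P)\ge \Big(1+\frac1s\Big)^{d}\,2^{-i}\binom di\quad\text{if }s(P)\le s. \]
For $s=1$ this is \eqref{eq:BB}. It follows that the cube--simplex conjecture holds for polytopes with $e^{o(d)}$ vertices, with no assumption of simplicity or genericity (cf. Corollary \ref{cor:kalai}).

In \S\ref{sec:sharp} we compare this bound with joins of cubes, and obtain (cf. Theorem \ref{thm:sigma})
\[ \frac12\cdot\frac{d+1}{\ln\frac{2N}{d+1}}\;\le\;\sigma(d,N)+1\;\le\;6\cdot\frac{d+1}{\ln\frac{2N}{d+1}}. \]
Away from the two ends of the range, the constants $\frac12$ and $6$ may be replaced by $1-o(1)$ and $2\ln2+o(1)$. For $2$-level polytopes we find the exact exponential rate when $s$ is odd (cf. Theorem \ref{thm:twolevel}).

We emphasize that we do not prove the cube--simplex conjecture in full. Our method produces simplices but no cubes, and the examples of \S\ref{sec:sharp} show that the simplex alternative fails once the number of vertices exceeds our bound by a constant factor in the exponent.

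\section{Preliminaries: polyhedral cones}\label{sec:cones}

We collect here the standard facts used below; see \cite{Ziegler} for details.

\subsection{Faces and quotients}\label{S2.1}
By a \textit{cone of dimension $n$} we mean a pointed polyhedral cone $C$ spanning an $n$-dimensional real vector space $V$. A \textit{ray} of $C$ is a one-dimensional face, and we use the same letter for a ray and for a chosen generator of it. Each face is generated by the rays it contains. A face is \textit{simplicial} if these rays are linearly independent.

\noindent\textbf{Notation:} For a facet $G$ of $C$, we denote by $x_G$ a linear form which is nonnegative on $C$ and satisfies $G=C\cap\{x_G=0\}$.

For $n\ge1$ the intersection of all facets is $\{0\}$; when $n=1$, the only facet is $\{0\}$ itself.

Let $w$ be a ray of $C$, and let $\pi:V\to V/\R w$ be the projection. Then $\overline C=\pi(C)$ is a cone of dimension $n-1$. The maps
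\begin{equation}\label{eq:corr}
F\mapsto\pi(F)\quad\text{and}\quad \overline F\mapsto C\cap\pi^{-1}(\overline F)
\end{equation}
are mutually inverse bijections between the faces of $C$ containing $w$ and the faces of $\overline C$, and $\dim\pi(F)=\dim F-1$.

To a $d$-polytope $P\subset\R^d$ we associate the cone over $P\times\{1\}\subset\R^{d+1}$. Its faces correspond to those of $P$: the face $\{0\}$ to the empty face, the rays to the vertices, and the nonzero simplicial faces to the simplices.

\begin{lemma}\label{lem:cover}
Let $G$ be a facet of a polytope $P$, and let $E$ be a face of $G$. Then there is a face $F$ of $P$ with $\dim F=\dim E+1$ and $F\cap G=E$.
\end{lemma}
\begin{proof}
The faces of dimension $\dim E+1$ containing $E$ correspond to the vertices of the quotient polytope $P/E$, and $G$ corresponds to a proper face of $P/E$. Hence one of these faces, say $F$, is not contained in $G$. Then $F\cap G$ is a proper face of $F$ containing $E$, so it equals $E$.
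\end{proof}

\subsection{Joins}\label{S2.2}
The \textit{join} $P*Q$ is the convex hull of copies of $P$ and $Q$ placed in skew affine subspaces. Its faces are the joins of faces of $P$ and $Q$, the empty face included. Therefore (cf. \cite[\S3]{DL})
\begin{equation}\label{eq:join}
\dim P+1,\quad f_0(P)\quad\text{and}\quad s(P)+1\quad\text{are additive under joins.}
\end{equation}

\section{Simplex faces and facets without a common point}\label{sec:helly}

\subsection{The statement}
The goal of this section is the following result.

\begin{theorem}\label{thm:helly}
Let $P$ be a polytope of positive dimension, and let $G_0$ be a facet of $P$. Then for some $m\ge1$ there are facets $G_1,\dots,G_m$ and vertices $w_0,\dots,w_m$ of $P$ such that
\begin{enumerate}[(i)]
\item $w_0,\dots,w_m$ are the vertices of an $m$-dimensional simplex face of $P$;
\item $w_i\in G_j$ if and only if $i\neq j$;
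\item $G_0\cap G_1\cap\dots\cap G_m=\emptyset$.
\end{enumerate}
\end{theorem}

Since $m\le s(P)$, we obtain the statement quoted in the abstract.

\begin{corollary}\label{cor:helly}
If every family of at most $k$ facets of a polytope $P$ of positive dimension has a common point, then $s(P)\ge k$.
\end{corollary}

\begin{example}
Let $P$ be a triangular prism. If $G_0$ is a triangle, then we can take for $G_1$ the other triangle, and for the simplex any vertical edge. If $G_0$ is a square, then $G_0,G_1,G_2$ are the three squares, and the simplex is one of the triangles. The $k$-simplex shows that Corollary \ref{cor:helly} is sharp. The octahedron, which has both triangular faces and disjoint facets, shows that its converse fails.
\end{example}

\begin{remark}
For $s(P)=1$ the theorem says that every facet is disjoint from another facet; this is the property behind the inequalities \eqref{eq:BB} of \cite{BB}. Our proof starts from a vertex nearest to a facet. This is an old device, familiar from Kelly's proof of the Sylvester--Gallai theorem and from Shannon's theorem on simplicial cells of arrangements \cite{Shannon}.
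\end{remark}

The plan of the proof is this. Let $w_0$ be a vertex outside $G_0$ which is as close to $G_0$ as possible. A face whose edges at $w_0$ all point towards $G_0$ is a pyramid with apex $w_0$. These edges correspond to the vertices of the vertex figure lying in an open half-space, so it remains to find a simplex of the vertex figure \textit{inside a prescribed half-space}. Accordingly, we add a half-space to the statement and use induction.

\begin{proposition}\label{prop:cone}
Let $C$ be a cone of dimension $n\ge1$, and let $\kappa$ be a linear form which is positive on at least one ray of $C$. Then for some $m\ge0$ there are facets $G_0,\dots,G_m$ and rays $w_0,\dots,w_m$ of $C$ such that
\begin{enumerate}[(i)]
\item $w_0,\dots,w_m$ are the rays of a simplicial face of $C$, and $\kappa(w_i)>0$ for all $i$;
\item $w_i\in G_j$ if and only if $i\ne j$;
\item $\kappa\le0$ on $G_0\cap\dots\cap G_m$.
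\end{enumerate}
Moreover, for $G_0$ one may take any facet which misses some ray on which $\kappa$ is positive.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:cone}}
We use induction on $n$. Facets $G_0$ as in the last sentence of the proposition exist, because no ray lies in all facets. Fix one of them, write $x=x_{G_0}$, and set
\[ t=\max\Big\{\frac{\kappa(u)}{x(u)}\;\Big|\;u\text{ is a ray of }C,\ u\notin G_0\Big\}. \]
By the choice of $G_0$, we have $t>0$. Let $w_0$ be a ray at which the maximum is attained; then $\kappa(w_0)>0$. The linear form $\overline\kappa=\kappa-tx$ satisfies
\begin{equation}\label{eq:kbar}
\overline\kappa(w_0)=0,\qquad \overline\kappa=\kappa\text{ on }G_0,\qquad \overline\kappa(u)\le0\text{ for every ray }u\notin G_0.
\end{equation}

If $\kappa\le0$ on $G_0$, then the statement holds with $m=0$. This covers the case $n=1$.

Now assume that $\kappa$ is positive at some point of $G_0$, so that $n\ge2$. Let $\pi:C\to\overline C$ be the quotient by $w_0$. By \eqref{eq:kbar}, the form $\overline\kappa$ descends to $V/\R w_0$. It is positive at some point of $\overline C$, and hence on some ray of $\overline C$. The inductive hypothesis, applied to $\overline C$ and $\overline\kappa$, provides facets $\overline G_1,\dots,\overline G_m$ and a simplicial face $\overline F$ with rays $\overline w_1,\dots,\overline w_m$, for some $m\ge1$. Denote by $G_1,\dots,G_m$ and $F$ the faces of $C$ which correspond to them under \eqref{eq:corr}. Thus $G_1,\dots,G_m$ are facets of $C$, and these facets, as well as $F$, contain $w_0$. We check the three properties in turn.

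(i) The form $\overline\kappa$ is positive on all rays of $\overline F$, so it is positive on $\overline F\setminus\{0\}$. If $u\ne w_0$ is a ray of $F$, then $\pi(u)\in\overline F\setminus\{0\}$, and thus $\overline\kappa(u)>0$. By \eqref{eq:kbar}, this implies that $u\in G_0$ and $\kappa(u)>0$. Hence
\[ F=\R_{\ge0}\,w_0+(F\cap G_0). \]
Since $x(w_0)>0$, the projection $\pi$ is injective on the hyperplane $\{x=0\}$, and so it maps $F\cap G_0$ isomorphically onto $\overline F$. It follows that $F\cap G_0$ is simplicial, with rays $w_1,\dots,w_m$ satisfying $\pi(w_i)=\overline w_i$. As $w_0$ lies outside their span, $F$ is simplicial with rays $w_0,\dots,w_m$. We have already seen that $\kappa$ is positive on each of these.

(ii) By construction, $w_0\notin G_0$, while $w_i\in G_0$ and $w_0\in G_i$ for $i\ge1$. For $i,j\ge1$, we have $w_i\in G_j$ if and only if $\overline w_i\in\overline G_j$, that is, if and only if $i\neq j$.

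(iii) Let $z\in G_0\cap\dots\cap G_m$. Then $\kappa(z)=\overline\kappa(z)$ by \eqref{eq:kbar}. On the other hand, $\pi(z)\in\overline G_1\cap\dots\cap\overline G_m$, and thus $\overline\kappa(z)\le0$. \qed

\subsection{Proof of Theorem \ref{thm:helly}}
Apply Proposition \ref{prop:cone} to the cone $C$ over $P\times\{1\}$, taking for $\kappa$ the last coordinate. This form is positive on $C\setminus\{0\}$. Hence any facet may serve as $G_0$, and property (iii) of the proposition says that the facets $G_0,\dots,G_m$ of $C$ meet only in the origin. In other words, the corresponding facets of $P$ have no common point. Finally, $m\ge1$, since a facet of a polytope of positive dimension is not empty. \qed

\section{The face numbers of polytopes without large simplices}\label{sec:numbers}

\subsection{Arbitrary polytopes}

\begin{theorem}\label{thm:numbers}
Let $s\ge1$ be an integer, and let $P$ be a $d$-polytope with $s(P)\le s$. Then
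\begin{equation}\label{eq:fi}
f_i(P)\ge\Big(1+\frac1s\Big)^d\,2^{-i}\binom di\quad\text{for }0\le i\le d.
\end{equation}
If $d\ge s$, then moreover
\begin{equation}\label{eq:f0}
f_0(P)\ge(s+1)\Big(1+\frac1s\Big)^{d-s}.
\end{equation}
\end{theorem}

Both inequalities come from the following recursion, in which we set $f_{-1}=0$.

\begin{lemma}\label{lem:rec}
Let $G_0,\dots,G_m$ be facets without a common point of a polytope $P$ of positive dimension. Then for all $i\ge0$,
\[ m\,f_i(P)\ge\sum_{j=0}^m\Big(f_i(G_j)+\frac12f_{i-1}(G_j)\Big). \]
\end{lemma}
\begin{proof}
For an $i$-dimensional face $F$ of $P$, denote by
\begin{itemize}
\item $a(F)$ the number of indices $j$ such that $F\not\subset G_j$, and by
\item $b(F)$ the number of indices $j$ such that $F\cap G_j$ is a nonempty facet of $F$.
\end{itemize}
Clearly, $b(F)\le a(F)$. We have $a(F)\ge1$, since the $G_j$ have no common point. If $a(F)=1$ and $F\not\subset G_j$, then $F\cap G_j$ lies in all of the facets $G_0,\dots,G_m$. It is therefore empty, and $b(F)=0$. If $a(F)\geq2$, then $a(F)-1\ge a(F)/2$. In both cases
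\begin{equation}\label{eq:ab}
a(F)-1\ge\tfrac12\,b(F).
\end{equation}
Now sum \eqref{eq:ab} over all $i$-dimensional faces. Counting by $j$, we find
\[ \sum_F\big(a(F)-1\big)=m\,f_i(P)-\sum_{j=0}^mf_i(G_j), \]
while Lemma \ref{lem:cover} gives $\sum_Fb(F)\ge\sum_jf_{i-1}(G_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numbers}]
The condition $s(P)\le s$ passes to faces, so we may use induction on $d$. For $d=0$, inequality \eqref{eq:fi} is trivial. For $d\ge1$, Theorem \ref{thm:helly} provides facets $G_0,\dots,G_m$ without a common point, where $1\le m\le s$. As $(m+1)/m\ge1+1/s$, Lemma \ref{lem:rec} implies that
\begin{equation}\label{eq:step}
f_i(P)\ge\Big(1+\frac1s\Big)\min_j\Big(f_i(G_j)+\frac12f_{i-1}(G_j)\Big).
\end{equation}
By the inductive hypothesis, the minimum is at least
\[ \Big(1+\frac1s\Big)^{d-1}2^{-i}\left(\binom{d-1}i+\binom{d-1}{i-1}\right), \]
and \eqref{eq:fi} follows. Inequality \eqref{eq:f0} holds for $d=s$, because an $s$-polytope has at least $s+1$ vertices. For $d>s$ it follows by induction from \eqref{eq:step} with $i=0$.
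\end{proof}

\begin{corollary}\label{cor:kalai}
Let $P$ be a polytope of dimension $d\ge1$.
\begin{enumerate}[(i)]
\item If $2\le\ell\le d$ and $f_0(P)<\ell\big(\frac{\ell}{\ell-1}\big)^{d-\ell+1}$, then $P$ has an $\ell$-simplex as a face.
\item We have $s(P)+1>d/\ln f_0(P)$.
\item There is a face $F$ of $P$, possibly empty, such that the quotient $P/F$ is a simplex with more than $d/\ln f_{d-1}(P)$ vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (i) is \eqref{eq:f0} with $s=\ell-1$. Statement (ii) follows from \eqref{eq:fi} with $i=0$ and $s=s(P)$, since $\ln(1+1/s)>1/(s+1)$. Statement (iii) is (ii) for the polar polytope.
\end{proof}

In particular, $s(P)\to\infty$ along any sequence of polytopes with $\ln f_0(P)=o(d)$. This is the case of the cube--simplex conjecture announced in \S\ref{sec:intro}.

\subsection{Simple polytopes}
In a simple polytope, the facets of Theorem \ref{thm:helly} meet transversally, and this leads to a stronger bound.

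\begin{proposition}\label{prop:simple}
Let $s\ge1$, and let $P$ be a simple $d$-polytope with $s(P)\le s$. Then $f_0(P)\ge(s+1)^{d/s}$. Equality holds for products of $s$-simplices.
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. In the notation of Theorem \ref{thm:helly}, the face $F_i=\bigcap_{j\neq i}G_j$ contains $w_i$. Being a nonempty intersection of $m$ facets of a simple polytope, it is a simple polytope of dimension $d-m$. The faces $F_0,\dots,F_m$ are pairwise disjoint, so
\[ f_0(P)\ge(m+1)(s+1)^{(d-m)/s}. \]
Since $1\le m\le s$, the concavity of the logarithm gives $m+1\ge(s+1)^{m/s}$, and the inequality follows. A product of $r$ copies of the $s$-simplex has dimension $rs$, has $(s+1)^r$ vertices, and has no simplex face of dimension greater than $s$.
\end{proof}

For large $s$, the base $(s+1)^{1/s}$ is approximately $1+(\ln s)/s$. We will now see that for general polytopes the factor $\ln s$ is really absent.

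\section{Sharpness}\label{sec:sharp}

\subsection{Joins of cubes}
We begin with the family of examples against which our bounds are measured.

\begin{example}\label{ex:join}
Let $P$ be the join of $r$ cubes of dimensions $n_1-1,\dots,n_r-1$, where $n_j\ge1$. By \eqref{eq:join},
\[ \dim P+1=\sum_jn_j,\qquad f_0(P)=\sum_j2^{n_j-1},\qquad s(P)+1\le2r. \]
If all the $n_j$ are equal, then, setting $s=2r-1$ and $d=\dim P$, we obtain
\begin{equation}\label{eq:joincount}
s(P)\le s\quad\text{and}\quad f_0(P)=(s+1)\cdot4^{(d-s)/(s+1)}.
\end{equation}
For comparison, since $(1+1/s)^{s+1}\ge e$, inequality \eqref{eq:f0} shows that every $d$-polytope with $s(P)\le s\le d$ satisfies
\begin{equation}\label{eq:e}
f_0(P)\ge(s+1)\cdot e^{(d-s)/(s+1)}.
\end{equation}
\end{example}

\begin{theorem}\label{thm:sigma}
Let $d\ge1$ and $d+1\le N\le2^d$. Then
\begin{equation}\label{eq:sigma}
\frac12\cdot\frac{d+1}{\ln\frac{2N}{d+1}}\;\le\;\sigma(d,N)+1\;\le\;6\cdot\frac{d+1}{\ln\frac{2N}{d+1}}.
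\end{equation}
If $d\to\infty$ in such a way that $N/d\to\infty$ and $\ln N=o(d)$, then
\begin{equation}\label{eq:asym}
\big(1-o(1)\big)\frac{d}{\ln(N/d)}\;\le\;\sigma(d,N)\;\le\;\big(2\ln2+o(1)\big)\frac d{\ln(N/d)}.
\end{equation}
\end{theorem}
\begin{proof}
Set $n=d+1$ and $\lambda=\ln(2N/n)$. Note that $\lambda\to\infty$ and $n/\lambda\to\infty$ under the assumptions of \eqref{eq:asym}.

First we prove the lower bounds. Let $P$ be a $d$-polytope with at most $N$ vertices, and set $y=n/(s(P)+1)$. By \eqref{eq:e} with $s=s(P)$, we have $N\ge(n/y)e^{y-1}$, that is,
\begin{equation}\label{eq:y}
y-1-\ln y\le\ln(N/n).
\end{equation}
As $\ln(y/2)\le y/2-1$, the left-hand side is at least $y/2-\ln2$. Hence $y\le2\lambda$, which is the first inequality in \eqref{eq:sigma}. When $N/n\to\infty$, inequality \eqref{eq:y} gives $y\le(1+o(1))\ln(N/n)$, and the first inequality in \eqref{eq:asym} follows.

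For the upper bounds, set $q=\lfloor\log_2(2N/n)\rfloor$ and $r=\lceil n/q\rceil$. Our assumptions on $N$ imply that $1\le q\le n$. Write $n=n_1+\dots+n_r$ with $1\le n_j\le q$, and let $P$ be the corresponding polytope of Example \ref{ex:join}. It has dimension $d$, and
\[ f_0(P)\le r\,2^{q-1}\le n\cdot\frac Nn=N. \]
Thus $\sigma(d,N)+1\le2r$. Since $r\le2n/q$ and $q\ge\lambda/(2\ln2)$, we obtain $2r\le8\ln2\cdot n/\lambda<6n/\lambda$. Under the assumptions of \eqref{eq:asym}, both $q$ and $n/q$ tend to infinity, so $2r=(2\ln2+o(1))\,n/\lambda$.
\end{proof}

\subsection{$2$-level polytopes}
The difference between the constants in \eqref{eq:asym} is the difference between the bases $e$ and $4$ in \eqref{eq:e} and \eqref{eq:joincount}. We conclude by showing that $4$ is the right base in a natural class containing the joins of cubes.

Recall that a polytope is \textit{$2$-level} if for each facet $G$ there is an affine function which equals $0$ on $G$ and $1$ on all vertices outside $G$. Cubes have this property, and it is inherited by faces and by joins.

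\begin{theorem}\label{thm:twolevel}
A $2$-level $d$-polytope $P$ with $s(P)\le s$ has at least $4^{d/(s+1)}$ vertices.
\end{theorem}

By \eqref{eq:joincount}, for odd $s$ this bound is attained in infinitely many dimensions, up to a factor depending only on $s$.

\noindent\textbf{Notation:} A \textit{splitting} of $P$ is a partition of its vertex set into nonempty blocks $B_1,\dots,B_q$ such that the indicator function of each $B_j$ extends to an affine function $\beta_j$. Equivalently, it is a presentation of $P$ as a Cayley sum.

\begin{lemma}\label{lem:split}
If $P$ has a splitting with $q$ blocks, then $q\le s(P)+1$.
\end{lemma}
\begin{proof}
Choose a linear function $\varphi$ taking distinct values at the vertices, and let $c_j$ be its maximum on $B_j$. The affine function $\varphi-\sum_jc_j\beta_j$ is nonpositive on $P$, and vanishes at exactly one vertex of each block. Hence these $q$ vertices form a face. The functions $\beta_j$ show that they are affinely independent.
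\end{proof}

\begin{lemma}\label{lem:blocks}
Let $P$ be a $2$-level polytope of dimension $n-1\ge0$ with $s(P)\le s$. Let $b_1\ge\dots\ge b_q$ be the sizes of the blocks of a splitting of $P$, and let $M\ge b_1$. Then
\[ 4^{n-q}\le M^{s+1-q}\,b_1b_2\cdots b_q. \]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:split}, we have $q\le n$ and $q\le s+1$. If $q=n$, the statement is clear. We thus assume that $q<n$, and use induction on $2n-q$. The vertices outside the largest block $B_1$ form the face $T=P\cap\{\beta_1=0\}$, which may be empty.

Suppose that $T$ is a facet. It is nonempty, since $n\ge2$, and $B_2,\dots,B_q$ is a splitting of $T$. Applying the inductive hypothesis to $T$, with $b_1$ in place of $M$, we obtain
\[ 4^{n-q}\le b_1^{\,s+2-q}\,b_2\cdots b_q\le M^{s+1-q}\,b_1b_2\cdots b_q. \]

Otherwise, $T$ is properly contained in a facet $G$. The set $B'$ of vertices outside $G$ is then a nonempty proper subset of $B_1$. Its indicator function is affine, because $P$ is $2$-level. Hence, replacing $B_1$ by $B'$ and $B_1\setminus B'$, we obtain a splitting of $P$ with $q+1$ blocks. The product of the sizes of the two new blocks is at most $b_1^2/4$, so the inductive hypothesis gives
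\[ 4^{n-q-1}\le M^{s-q}\cdot\frac{b_1^2}4\cdot b_2\cdots b_q. \]
Multiplying by $4$ and using $b_1\le M$, we arrive at the statement.
\end{proof}

Theorem \ref{thm:twolevel} is the case $q=1$, $M=b_1=f_0(P)$ of Lemma \ref{lem:blocks}.

\begin{remark}
We do not know whether Theorem \ref{thm:twolevel} holds for all polytopes. For $s=1$ it does, by \eqref{eq:BB}.
\end{remark}

\end{document}
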